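# A short proof of the Huang–Zaag gradient profile theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Zaag constructed solutions of $h_t=\Delta h-F(h)$, with $F(h)\sim h^{-\beta}$, that quench at a prescribed point, have refined intermediate asymptotics, and have final profiles for both $h$ and $\nabla h$. We give a short, self-contained proof for all dimensions and all $\beta>0$, in bounded domains and in the whole space. In the unknown $v=\int_0^h dr/F(r)$, the equation is a small perturbation of a linear heat equation at every scale. One heat kernel estimate, one application of Schauder's fixed point theorem and one matrix Riccati equation then give all the conclusions. We also show that the stated error rate requires a mild condition on $F$, and we determine that condition exactly.

## 1. Introduction

### The problem

Let $N\ge1$ and $\beta>0$. We consider positive solutions of

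$$h_t=\Delta h-F(h)\quad\text{in }\Omega\times(0,T),\tag{1}$$

where $F\in C^\infty(0,\infty)$ and

$$h^\beta F(h)\to1,\qquad h^{\beta+1}F'(h)\to-\beta\qquad\text{as }h\to0.\tag{F}$$

There are two settings.

- $\Omega\subset\mathbb R^N$ is a smooth bounded domain and $h=1$ on $\partial\Omega$. We then put $a_1=0$. Remark 2 discusses nonsmooth boundaries.
- $\Omega=\mathbb R^N$, $h\sim a_1|x|$ at infinity for a given $a_1>0$, and $F,F'$ are bounded on $[1,\infty)$.

Let $\mathbf H$ be the set of positive functions $h$ with $h-a_1|x|\in W^{1,\infty}(\Omega)$ and $1/h\in L^\infty(\Omega)$. The quenching point is an arbitrary point of $\Omega$, which we take as the origin. Write

$$\gamma=\frac{\beta}{\beta+1},\qquad \tau=T-t,\qquad \ell=|\log\tau|,\qquad z=\frac{x}{\sqrt{\tau\ell}},$$

$$\widehat\Phi(z)=\Big(\beta+1+\frac{(\beta+1)^2}{4\beta}|z|^2\Big)^{\frac1{\beta+1}},\qquad H^*(x)=\Big(\frac{(\beta+1)^2}{8\beta}\frac{|x|^2}{|\log|x||}\Big)^{\frac1{\beta+1}}.$$

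The main theorem of Huang and Zaag [HZ] asserts that, for some $h_0\in\mathbf H$ and $T\in(0,e^{-1})$, equation (1) has a unique solution on $[0,T)$ with initial value $h_0$, that $h(0,t)\to0$ as $t\to T$, and that the following hold.

**(A) Intermediate profiles.** For all $t\in[0,T)$ and $K>0$,

$$\sup_{x\in\Omega}\Big|\frac{\tau^{1/(\beta+1)}}{h}-\frac1{\widehat\Phi(z)}\Big|\le C\,\frac{\log\ell}{\ell},\tag{A1}$$

$$\sup_{x\in\Omega,\ |z|\le K}\Big|\tau^{\frac12-\frac1{\beta+1}}\nabla h-\frac{\nabla\widehat\Phi(z)}{\sqrt\ell}\Big|\le C(K)\,\frac{\log\ell}{\ell}.\tag{A2}$$

**(B) Final profiles.** The limit $h^*(x)=\lim_{t\to T}h(x,t)$ exists for all $x\in\Omega$, and $(\nabla h)^*(x)=\lim_{t\to T}\nabla h(x,t)$ exists for all $x\neq0$. As $x\to0$,

$$h^*\sim H^*,\qquad(\nabla h)^*\sim\nabla H^*.$$

### Previous work

Filippas and Guo [FG] obtained quenching profiles in one dimension. Merle and Zaag [MZ2] constructed a stable quenching solution with the profiles $\widehat\Phi$ and $H^*$, using the method of [BK, MZ1]. Duong, Ghoul and Zaag [DGZ] sharpened that method to find the gradient profile for $u_t=\Delta u+|u|^{p-1}u$.

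The proof in [HZ] combines [MZ2] and [DGZ], and is the only previous proof of (A) and (B) that I know of. It traps the solution in a shrinking set with eight parameters and three spatial regions. It also uses a five-component spectral decomposition, kernel estimates for a Hermite operator with a time-dependent potential, an exit-time argument, and a second rescaling to reach $t=T$. Many of its estimates are imported from earlier papers.

Two other approaches treat related blow-up problems, but do not give (A) and (B). Hou, Nguyen and Wang [HNW] avoid spectral analysis for $u_t=\Delta u+u^2$ by using modulation and weighted $H^{2N+10}$ estimates. Chabi and Souplet [CS] and Chabi [C] obtain leading-order profiles of radially decreasing solutions for general nonlinearities.

### Results

For small $h$ let $G(h)=\int_0^h dr/F(r)$. Put

$$\rho=\sqrt{|x|^2+\tau},\qquad s=\log\frac1{\rho^2},\qquad P=\tau+\frac{|x|^2-2N\tau}{4\gamma s}.$$

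Note that $s$ depends on both $x$ and $t$.

Unless stated otherwise, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $N$ and $\beta$. Constants written $C_*$ may also depend on $F$, $\Omega$ and $a_1$. None depends on $T$.

**Theorem 1.** *Assume (F). There is $r_0>0$ such that, for every sufficiently small $T>0$, there is a smooth $h_0\in\mathbf H$ for which (1) has a unique solution on $[0,T)$, with the following properties. The function $h$ extends continuously to $t=T$, with $h(0,T)=0$, and $\nabla h$ extends continuously to $t=T$ for $x\ne0$. For $0\le t\le T$,*

$$|G(h)-P|\lesssim\frac{\rho^2\log s}{s^2},\qquad\Big|\nabla[G(h)]-\frac{x}{2\gamma s}\Big|\lesssim\frac{\rho}{s^{3/2}}\qquad\text{if }0<\rho\le r_0,\tag{2}$$

$$1/h+|\nabla h|\le C_*\qquad\text{if }\rho\ge r_0.\tag{3}$$

The estimates (2) hold in a full neighbourhood of the singularity, up to and including $t=T$. Statements (A) and (B) follow from them by substitution. Define

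$$\kappa_F=\limsup_{h\to0}\ \frac{|\log h|}{\log|\log h|}\,\Big|\frac{(\beta+1)G(h)}{h^{\beta+1}}-1\Big|.$$

**Theorem 2.** *Assume (F), and let $h$ be the solution of Theorem 1, with $T$ small.*

1. *The solution quenches at time $T$, only at the origin, and satisfies (B).*
2. *If $\kappa_F<\infty$, it satisfies (A), with constants depending only on $N,\beta,\kappa_F$ and, in (A2), on $K$. In (A2), $\log\ell$ can be replaced by $\sqrt{\log\ell}$.*
3. *If $\kappa_F=\infty$, no solution of (1) satisfies (A).*

We have $\kappa_F=0$ whenever $h^\beta F(h)=1+O(1/|\log h|)$. This covers all the examples listed in [HZ], namely $h^{-\beta}$, $h^{-\beta}\pm e^{-h}$, and $h^{-\beta}+h^{-\beta'}$ with $\beta'<\beta$.

In [HZ], (A) is stated under (F) alone, and this needs a correction. If $F(h)=h^{-\beta}(1+|\log h|^{-1/2})$ near $0$, then (F) holds, but

$$(\beta+1)G(h)/h^{\beta+1}=1-(1+o(1))|\log h|^{-1/2},$$

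so $\kappa_F=\infty$. The discrepancy comes from Lemma B.3 of [HZ], which treats the transformed perturbation as bounded. That property does not follow from (F), and it implies $\kappa_F=0$. Thus Theorem 2 proves (B) for every $F$ allowed in [HZ], and proves (A) for every such $F$ for which (A) is true. We do not discuss stability, which is not part of the main theorem of [HZ].

### Method and credit

We truncate the nonlinearity in the equation for $v=G(h)$. The truncated problem has a bounded source, so it can be solved on all of $[0,T]$ at once (Section 4). A linear lemma shows that at each scale the solution is close to a quadratic polynomial (Section 3). The matrix of that polynomial obeys a Riccati equation, which shows that the truncation never acts (Section 5). The only outside results used are standard facts about the linear heat equation and the Schauder–Tychonoff theorem.

Several ingredients have precedents.

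- The time-to-singularity variable $G$ is used for blow-up problems in [FI, CS, C].
- Subtracting Taylor polynomials from a kernel goes back to [CZ].
- Tracking a scale-dependent quadratic polynomial is a technique from free boundary theory [ASW, LM].
- The Riccati law for the quadratic mode appears in [FK, FL].
- Imposing vanishing conditions at time $T$ inside a fixed point argument is familiar from gluing constructions [DPW].

What is new is their combination with the weight $w$ of Section 3. With this weight the free heat kernel controls the whole neighbourhood of the singularity, so there is no need to linearize around the profile.

## 2. The change of unknown

By (F), as $h\to0$,

$$G(h)\sim\frac{h^{\beta+1}}{\beta+1},\qquad -G(h)F'(h)\to\gamma,\qquad F(h)G(h)^\gamma\to(\beta+1)^{-\gamma}.$$

Keep $G$ unchanged near $0$, and extend it to a smooth increasing diffeomorphism of $(0,\infty)$ with $G(h)=h$ for $h\ge\frac12$. Let $L=\partial_t-\Delta$. For $v=G(h)$, equation (1) is equivalent to

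$$Lv=-\mathcal N(v,\nabla v),\qquad \mathcal N(v,p)=a(v)+g(v)\frac{|p|^2}{v},\tag{4}$$

where $a=G'F$ and $g=GG''/(G')^2$, both evaluated at $h=G^{-1}(v)$.

For $v\ge\frac12$ we have $g=0$. For small $v$ we have $a=1$ and $g=-GF'$. Put $\eta(v)=\log(F(h)v^\gamma)$, and fix $v_*>0$ so small that on $(0,v_*]$

$$h^{\beta+1}\asymp v,\qquad a=1,\qquad |g|+|\eta|\lesssim1,\qquad v\eta'(v)=\gamma-g(v).\tag{5}$$

Note that $g(v)\to\gamma$ as $v\to0$. For $F=h^{-\beta}$, we simply have $g=\gamma$ near $0$.

## 3. A lemma on the heat equation

Write points as $X=(x,\tau)$, and let $Q_r=\{\tau>0,\ \rho<r\}$. The volume of $Q_r$ is $c_Nr^{N+2}$. For small $\rho$ set

$$\Lambda=\min\Big(\frac{\rho^2}{\tau},\,s\Big),\qquad w=\frac{\Lambda}{s^2}.$$

The weight $w$ will bound the gradient term in (4). It satisfies $s^{-2}\le w\le s^{-1}$ and $\tau w\le\rho^2s^{-2}$.

We also use $(y,s)$ as coordinates, where $y=x/\sqrt\tau$. With $\langle y\rangle^2=1+|y|^2$,

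$$\tau=e^{-s}\langle y\rangle^{-2},\qquad \Lambda\le\rho^2/\tau=\langle y\rangle^2,\qquad dX=\tau^{1+N/2}\,dy\,ds.\tag{6}$$

Let $\Gamma(x,\tau)$ be the heat kernel of $\mathbb R^N$, extended by zero to $\tau\le0$, and let $k=\Gamma(\cdot,1)$. The function $\Gamma$ is smooth away from $X=0$. Since $k$ is a Gaussian,

$$|\nabla^j\Gamma|=\tau^{-\frac{N+j}2}|\nabla^jk(y)|\lesssim\tau\rho^{-N-2-j}\qquad(\tau>0,\ 0\le j\le6).\tag{7}$$

**Lemma 3.** *Let $R\le e^{-4}$ and $s_1=12|\log R|$. Suppose that $\phi$ and $\nabla\phi$ are continuous on $\overline{Q_R}$ and vanish at $X=0$, and that*

$$|\phi|+|\nabla\phi|\lesssim1,\qquad|L\phi|\lesssim w\qquad\text{in }Q_R,$$

*where $L\phi$ is taken in the sense of distributions. Then there is a Lipschitz function $M(s)$, with values in the symmetric matrices, such that for $s\ge s_1$*

$$M'(s)=\int_{\mathbb R^N}(L\phi)(y,s)\,\nabla^2k(y)\,dy=O(s^{-2})\quad\text{a.e.},\tag{8}$$

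$$\big|\phi-\tfrac12x\cdot M(s)x+\tau\operatorname{tr}M(s)\big|\lesssim\frac{\rho^2\log s}{s^2},\qquad|\nabla\phi-M(s)x|\lesssim\frac{\rho\sqrt\Lambda}{s^2}.\tag{9}$$

*Proof.* Fix a smooth function $\zeta$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put $\zeta_R=\zeta(\rho^2/R^2)$ and $f=L(\zeta_R\phi)$. Then $f$ vanishes outside $Q_R$, equals $L\phi$ in $Q_{R/2}$, and satisfies

$$|f|\lesssim w+R^{-2}\mathbf 1_{\{\rho>R/2\}}.$$

We write $\rho',s'$ for the values of $\rho,s$ at $X'=(x',\tau')$. Define

$$M(s)=\int_{\{\tau'>0,\ \rho'>e^{-s/2}\}}\nabla^2\Gamma(X')f(X')\,dX'.$$

By (6), $\nabla^2\Gamma\,dX=\nabla^2k(y)\,dy\,ds$ and $w\le\langle y\rangle^2s^{-2}$. This gives (8).

Now fix $X$ with $s\ge s_1$, that is, with $\rho\le R^6$. Duhamel's formula and the vanishing of $\phi$ and $\nabla\phi$ at $0$ give

$$\phi(X)=\int_{Q_R}\big[\Gamma(X'-X)-\Gamma(X')+x\cdot\nabla\Gamma(X')\big]f(X')\,dX',$$

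$$\nabla\phi(X)=\int_{Q_R}\big[\nabla\Gamma(X')-\nabla\Gamma(X'-X)\big]f(X')\,dX'.$$

We split both integrals at $\rho'=2\rho$.

*The part $\rho'>2\rho$.* Consider the path $\theta\mapsto(x'-\theta x,\tau'-\theta^2\tau)$, $0\le\theta\le1$. It avoids the origin. Where its time coordinate is positive, that coordinate is at most $\tau'$ and the parabolic radius is at least $\rho'/2$. By (7), $|\nabla^j\Gamma|\lesssim\tau'\rho'^{-N-2-j}$ along the whole path. By Taylor's formula in $\theta$ and the identity $\partial_\tau\Gamma=\Delta\Gamma$, the two brackets equal

$$\tfrac12x\cdot\nabla^2\Gamma(X')x-\tau\Delta\Gamma(X')+O(\rho^3\tau'\rho'^{-N-5})\quad\text{and}\quad\nabla^2\Gamma(X')x+O(\rho^2\tau'\rho'^{-N-5}).$$

The main terms integrate to the polynomials in (9), with the matrix $M(s-\log4)=M(s)+O(s^{-2})$. The remainders contribute $O(\rho^2s^{-2})$ and $O(\rho s^{-2})$ respectively, because

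$$\int_{\rho'>2\rho}\frac{\tau'|f|}{\rho'^{N+5}}\,dX'\lesssim\int_{2\rho}^R\frac{dr}{r^2\log^2r}+R^{-3}\lesssim\frac1{\rho s^2}.$$

Here we used that $r^{-1/2}/\log^2r$ decreases on $(0,e^{-4}]$, and that $R^{-3}\le\rho^{-1/2}$.

*The part $\rho'<2\rho$.* Here $s'\ge s/2$. The terms containing $\Gamma(X')$ or $\nabla\Gamma(X')$ are controlled by (7):

$$\int_{Q_{2\rho}}|\nabla^j\Gamma|\,|f|\,dX'\lesssim s^{-2}\int_{Q_{2\rho}}\rho'^{-N-j}\,dX'\lesssim\rho^{2-j}s^{-2}\qquad(j=0,1).$$

In the remaining terms only $\sigma=\tau'-\tau\in(0,4\rho^2)$ contributes, and there

$$|f(X')|\lesssim s^{-2}\min(\rho^2/\tau',s)\le s^{-2}\min(\rho^2/\sigma,\Lambda).$$

Since $\|\nabla^j\Gamma(\cdot,\sigma)\|_{L^1}\lesssim\sigma^{-j/2}$, these terms are bounded by a constant times

$$s^{-2}\int_0^{4\rho^2}\sigma^{-j/2}\min\Big(\frac{\rho^2}\sigma,\Lambda\Big)d\sigma\lesssim\begin{cases}\rho^2s^{-2}(1+\log\Lambda),&j=0,\\ \rho s^{-2}\sqrt\Lambda,&j=1.\end{cases}$$

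As $1\le\Lambda\le s$, this proves (9). ∎

## 4. The truncated problem

### An approximate solution

Fix $R\le e^{-4}/3$ so small that $\overline{B_{3R}}\subset\Omega$, and that $s\ge N/\gamma$ and $P\le v_*/2$ in $Q_{3R}$. We have

$$L(|x|^2-2N\tau)=0,\qquad|\nabla s|\lesssim\rho^{-1},\qquad|s_t|+|\Delta s|\lesssim\rho^{-2}.$$

Therefore, in $Q_{3R}$,

$$P\asymp\max\Big(\tau,\frac{\rho^2}s\Big)=\frac{\rho^2}\Lambda,\qquad\nabla P=\frac{x}{2\gamma s}+O\Big(\frac\rho{s^2}\Big),\qquad LP=-1+O(s^{-2}).\tag{10}$$

Take $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_R$. For $x\in\Omega$ and $0\le\tau\le R^2$ put

$$V=\chi P+(1-\chi)(1+a_1|x|).$$

Then $V=P$ in $Q_R$, and $1/V+|\nabla V|+|LV|\le C_*$ where $\rho\ge R$. From now on $T<R^2$ is small.

### The truncation

Let $\mu=\rho/s$ in $Q_R$. Where $\rho\ge R$, set $\mu=w=1$. Call a pair $(v,p)\in\mathbb R\times\mathbb R^N$ *admissible at $X$* if

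$$|v-V(X)|\le\tfrac12V(X),\qquad|p-\nabla V(X)|\le\mu(X).$$

The admissible pairs form a compact convex set. Let $\mathcal N_X(v,p)$ be the value of $\mathcal N$ at the admissible pair nearest to $(v,p)$. This function is continuous in $(v,p)$ and measurable in $X$.

By (5) and (10), for all $(v,p)$,

$$|\mathcal N_X(v,p)-1|\lesssim\frac{(\rho/s)^2}{\rho^2/\Lambda}=w\qquad\text{in }Q_R.\tag{11}$$

Where $\rho\ge R$ we have $|\mathcal N_X|\le C_*$. Hence there is a constant $A$, independent of $T$, such that

$$|\mathcal N_X(v,p)+LV|\le Aw\qquad\text{for all }X,v,p.\tag{12}$$

### The fixed point

Let $S(t)$ be the Dirichlet heat semigroup of $\Omega$. For $f\in L^\infty(\Omega\times(0,T))$ define

$$U_f(t)=\int_0^tS(t-t')f(t')\,dt'\quad(0\le t\le T),\qquad U_f(t)=0\quad(t<0).$$

We use the following standard facts [LSU, QS]. The operator $S(t)$ is an integral operator and a contraction on $L^\infty$, and $\|\nabla S(t)\|_{L^\infty\to L^\infty}\le C_*t^{-1/2}$ for $t\le1$. The function $U_f$ solves $LU_f=f$, vanishes continuously on $\partial\Omega$, and lies locally in $W^{2,1}_q$ for all $q<\infty$, up to $t=T$. In particular:

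- $U_f$ and $\nabla U_f$ are continuous up to $t=T$;
- $|U_f|+|\nabla U_f|\le C_*\sqrt T\,\|f\|_\infty$;
- the values of $U_f$ and $\nabla U_f$ at any point are integrals of $f$ against $L^1$ kernels.

Let $\lambda_f(x)$ be the affine Taylor polynomial of $U_f(T)$ at $x=0$, and put

$$v_f=V+U_f-\chi\lambda_f.$$

By construction, $v_f$ and $\nabla v_f$ vanish at $(x,t)=(0,T)$. On the set $\mathcal K=\{f\in L^\infty:|f|\le2Aw\}$ define

$$\mathcal Tf=-\mathcal N_X(v_f,\nabla v_f)-LV-\Delta(\chi\lambda_f).$$

The last term vanishes for $|x|<R$. Elsewhere it is at most $C_*\sqrt T$ in size, and $w=1$. So (12) gives $\mathcal T\mathcal K\subset\mathcal K$ for small $T$.

The set $\mathcal K$ is convex, and it is compact and metrizable in the weak-$*$ topology. If $f_n\to f$ weak-$*$ in $\mathcal K$, then $\lambda_{f_n}$, $v_{f_n}$ and their gradients converge pointwise. Thus $\mathcal Tf_n\to\mathcal Tf$ pointwise and boundedly, hence weak-$*$.

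By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Let $f=\mathcal Tf$ and $v=v_f$. Since $Lv=LV+f+\Delta(\chi\lambda_f)$, we obtain

$$Lv=-\mathcal N_X(v,\nabla v)\quad(0<t<T),\qquad|v-V|+|\nabla v-\nabla V|\le C_*\sqrt T.\tag{13}$$

## 5. Proof of Theorem 1

We show that $(v,\nabla v)$ is admissible everywhere, so that $v$ solves (4).

Put $\phi=v-\tau$. This function is defined on all of $Q_R$, because $v=P-\lambda_f$ there when $t\le0$. In $Q_R$ we have $L\phi=1-\mathcal N_X(v,\nabla v)$ for $t>0$, and $L\phi=1+LP$ for $t<0$. By (10), (11) and (13), Lemma 3 applies to $\phi$. Let $M$ be the resulting matrix, and set

$$E(s)=s\,\Big|M(s)-\frac{I}{2\gamma s}\Big|,\qquad s_0=|\log T|,$$

where $|\cdot|$ is the operator norm. For the matrix $I/(2\gamma s)$, the polynomial in (9) is exactly $P-\tau$. Hence, for $s\ge s_1$,

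$$|v-P|\lesssim\frac{\rho^2}s\Big(E(s)+\frac{\log s}s\Big),\qquad|\nabla v-\nabla P|\lesssim\frac\rho s\Big(E(s)+\frac1{\sqrt s}\Big).\tag{14}$$

It remains to estimate $E$.

### Step 1. The scales $s\le s_0$

Let $s_1\le s\le s_0-\log2$. Take any point with $|x|^2=\tau=e^{-s}/2$. Then $t\le0$ and $\Lambda=2$. Since $\nabla\lambda_f$ is constant and $\nabla P$ is odd in $x$,

$$\nabla\phi(x,\tau)-\nabla\phi(-x,\tau)=2\nabla P(x,\tau).$$

By (9) and (10), $M(s)x=x/(2\gamma s)+O(|x|s^{-2})$. The direction of $x$ is arbitrary, so $E(s)\lesssim1/s$. By (8), this bound extends up to $s_0$:

$$E(s)\lesssim1/s\qquad(s_1\le s\le s_0).\tag{15}$$

Recall that $P\gtrsim\rho^2/s$. By (14) and (15) we can fix $\delta\in(0,\frac1{4\gamma}]$ and $s_2\ge s_1$, independent of $T$, with these two properties:

- if $s\ge s_2$ and $E(s)\le\delta$, then $(v,\nabla v)$ is admissible at every point with this value of $s$;
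- $E\le\delta/2$ on $[s_2,s_0]$.

Put $r_0=e^{-s_2/2}$ and take $T<r_0^2/4$. Where $\rho\ge r_0$, both $V$ and $\mu$ are at least $1/C_*$. So for small $T$, admissibility there follows from (13).

### Step 2. The scales $s\ge s_0$

Suppose that $E\le\delta$ on an interval $[s_0,\bar s]$. At points with $s$ in this interval, $t\ge0$ and the truncation does not act. Thus $L\phi=-g(v)|\nabla v|^2/v$. Moreover, (6), (9) and admissibility give

$$v\gtrsim\tau,\qquad|\phi|+\rho|\nabla\phi|\lesssim\frac{\rho^2}s=\frac{\tau\langle y\rangle^2}s,\qquad\frac{\nabla v}{\sqrt\tau}=My+O\Big(\frac{\langle y\rangle^2}{s^2}\Big).\tag{16}$$

In particular $\tau/v=1-\phi/v=1+O(\langle y\rangle^2/s)$, and so

$$L\phi=-g(v)|My|^2+O(\langle y\rangle^4s^{-3}).$$

Since $\delta\le1/(4\gamma)$, the inverse $Z=M^{-1}$ exists and $|Z|\le4\gamma s$. Inserting (8) into $Z'=-ZM'Z$ gives

$$Z'=\int g(v)J\,dy+O(1/s),\qquad J(y,s)=|My|^2\,Z\,\nabla^2k(y)\,Z.$$

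Here $|J|\lesssim\langle y\rangle^4k(y)$. Two integrations by parts give $\int|My|^2\nabla^2k\,dy=2M^2$, so $\int J\,dy=2I$. Also $Z(s_0)=2\gamma s_0I+O(1)$ by (15). We arrive at the Riccati law in integrated form:

$$Z(s)-2\gamma sI=\int_{s_0}^s\!\int(g(v)-\gamma)J\,dy\,d\sigma+O(\log s).\tag{17}$$

The identity $M-I/(2\gamma s)=M(2\gamma sI-Z)/(2\gamma s)$ shows that

$$E(s)\lesssim|Z(s)-2\gamma sI|/s.\tag{18}$$

In the integral in (17) we have $v\lesssim T$. Hence $|g(v)-\gamma|\le\varepsilon(T)$ there, where $\varepsilon(T)\to0$ as $T\to0$, independently of $\bar s$. It follows that

$$E\lesssim\varepsilon(T)+\frac{\log s_0}{s_0}\qquad\text{on }[s_0,\bar s].$$

For small $T$ this improves $E\le\delta$ to $E\le\delta/2$. Since $E$ is continuous and $E(s_0)\le\delta/2$, we conclude that $E\le\delta$ on $[s_0,\infty)$.

Thus $(v,\nabla v)$ is admissible everywhere. So $v\ge V/2$, and $v$ solves (4). By interior regularity, $v$ is smooth for $0<t<T$.

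### Step 3. The rate

We claim that the integral in (17) is $O(\log s)$. It vanishes for $F=h^{-\beta}$, and the claim is immediate whenever $g(v)-\gamma=O(1/|\log v|)$. Under (F) alone, we integrate by parts once.

At fixed $y$ we have $\partial_s=\tau\partial_t-\frac12x\cdot\nabla$. Hence

$$\partial_sv=-v+\phi-\tfrac12x\cdot\nabla\phi+\tau\phi_t.$$

By (5) and (16), it follows that

$$g(v)-\gamma=\partial_s[\eta(v)]+O(\langle y\rangle^2/s)+O(|\phi_t|).$$

We insert these three terms into (17).

For the first term, integrate by parts in $s$ at fixed $y$. The function $\eta$ is bounded. Also $|\partial_sJ|\lesssim s^{-1}\langle y\rangle^4k$, because $|M'|\lesssim s^{-2}$ and $|Z'|\lesssim1$. So this term contributes $O(\log s)$. The second term contributes $O(\log s)$ directly.

For the third term, let $\sigma\ge s_0$, $r=e^{-\sigma/2}$ and $\psi=\zeta_{2r}\phi$. In $Q_{2r}$ we have $E\le\delta$, so $|\phi|+\rho|\nabla\phi|\lesssim\rho^2/s$. We also have $|L\phi|\lesssim w\le1/s$ there. Hence $|L\psi|\lesssim1/\sigma$. Multiplying $L\psi$ by $\psi_t$ and integrating gives $\|\psi_t\|_{L^2}\le\|L\psi\|_{L^2}$. By the Cauchy–Schwarz inequality, $\int_{Q_r}|\phi_t|\,dX\lesssim r^{N+2}/\sigma$. By (6), $\langle y\rangle^4k\,dy\,ds\lesssim\rho^{-N-2}dX$, and therefore

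$$\int_\sigma^{\sigma+1}\!\int|\phi_t|\,|J|\,dy\,ds\lesssim\frac1\sigma.$$

Summing over $\sigma=s_0,s_0+1,\dots$ proves the claim.

### Conclusion

By (15), (17), (18) and Step 3, $E(s)\lesssim(\log s)/s$ for all $s\ge s_2$. Put $h=G^{-1}(v)$. Then $h$ solves (1). Estimate (2) follows from (14) and (10), and (3) follows from admissibility.

Both $v$ and $\nabla v$ are continuous up to $t=T$, and $v\ge V/2$ vanishes only at $(x,t)=(0,T)$. This gives the continuous extensions of $h$ and $\nabla h$, and extends (2) and (3) to $t=T$.

Outside $B_{2R}$ we have $v\ge\frac12$, so $h=v=1+a_1|x|+U_f$. Hence $h$ satisfies the boundary condition, or the condition at infinity, and $h(t)\in\mathbf H$ for $t<T$. The initial value $h_0=G^{-1}(V|_{t=0}-\chi\lambda_f)$ is smooth.

Finally, consider two solutions with initial value $h_0$ that stay bounded in $\mathbf H$ on $[0,T']$, where $T'<T$. Their difference is bounded, and $F$ is Lipschitz on an interval containing their ranges. They coincide by the maximum principle. ∎

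## 6. Proof of Theorem 2

### Part 1: the final profiles

Theorem 1 and the bound $v\ge V/2$ give quenching at the origin only, and the existence of both limits in (B). At $\tau=0$ we have $s=2|\log|x||$. So (2) gives, as $x\to0$,

$$G(h^*)\sim\frac{|x|^2}{8\gamma|\log|x||}=\frac{(H^*)^{\beta+1}}{\beta+1},\qquad\frac{(\nabla h)^*}{F(h^*)}\sim\frac{x}{4\gamma|\log|x||}\sim(H^*)^\beta\nabla H^*.$$

The first relation gives $h^*\sim H^*$. Then $F(h^*)\sim(H^*)^{-\beta}$, and the second gives $(\nabla h)^*\sim\nabla H^*$.

### Part 2: the intermediate profiles

In this part constants may also depend on $\kappa_F$. Put $\omega=(\log\ell)/\ell$ and

$$W=\tau+\frac{|x|^2}{4\gamma\ell}=\frac{\tau\,\widehat\Phi(z)^{\beta+1}}{\beta+1}.$$

*Proof of (A1).* Suppose first that $|z|^2\le\ell^{\beta+1}$. For small $T$ we then have $\rho\le r_0$, $s=\ell+O(\log\ell)$ and $\rho^2/s\lesssim W$. So (2) gives $G(h)=W(1+O(\omega))$. In particular $|\log h|\asymp\ell$. Since $\kappa_F<\infty$, we get

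$$h=\tau^{\frac1{\beta+1}}\,\widehat\Phi(z)\,(1+O(\omega)).\tag{19}$$

As $\widehat\Phi\ge1$, this gives (A1) at such points.

Suppose next that $|z|^2>\ell^{\beta+1}$. Then $\widehat\Phi(z)\gtrsim\ell$. If $\rho\le r_0$, then

$$h^{\beta+1}\gtrsim P\gtrsim|x|^2/\ell\ge\tau\ell^{\beta+1}.$$

If $\rho\ge r_0$, then $h^{\beta+1}\ge\tau\ell^{\beta+1}$ for small $T$, by (3). In both cases each of the two terms in (A1) is $O(1/\ell)$.

*Proof of (A2).* We first estimate $F(h)$ at points where (19) holds. Let $q(r)=G(r)-r^{\beta+1}/(\beta+1)$. On $[h,2h]$ we have $|q|\lesssim h^{\beta+1}\omega$ because $\kappa_F<\infty$, and $|q''|\lesssim h^{\beta-1}$ by (F). Taylor's formula with step $h\sqrt\omega$ gives $|q'(h)|\lesssim h^\beta\sqrt\omega$. That is, $1/F(h)=h^\beta(1+O(\sqrt\omega))$.

Together with (19) and (2), this gives, for $|z|^2\le\ell^{\beta+1}$,

$$\tau^\gamma F(h)=\widehat\Phi^{-\beta}\big(1+O(\sqrt\omega)\big),\qquad\frac{\nabla v}{\sqrt\tau}=\frac{z}{2\gamma\sqrt\ell}+O\Big(\frac{1+|z|}\ell\Big).$$

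Multiply these relations, and use $\nabla h=F(h)\nabla v$ and $\nabla\widehat\Phi=\widehat\Phi^{-\beta}z/(2\gamma)$. We obtain

$$\Big|\tau^{\frac12-\frac1{\beta+1}}\nabla h-\frac{\nabla\widehat\Phi(z)}{\sqrt\ell}\Big|\lesssim(1+|z|)\,\widehat\Phi(z)^{-\beta}\,\frac{\sqrt{\log\ell}}{\ell}.\tag{20}$$

This is the improved form of (A2) whenever $\ell^{\beta+1}\ge K^2$. At the remaining times, $\ell$ and $1/\tau$ are bounded in terms of $K$. It is then enough to use the crude bound $|\nabla h|\le C_*\tau^{-\gamma}\le1/\tau$, which follows from (2) and (3) for small $T$.

### Part 3: necessity of the condition

Let $h$ be any solution satisfying (A). In this part constants may depend on $h$, and $t$ is close to $T$. On $|x|\le\sqrt\tau$ we have $|z|\le\ell^{-1/2}$. So (A1) and (A2) show that $v=G(h)$ satisfies

$$v\asymp\tau,\qquad|\nabla v|\lesssim\sqrt\tau\,\omega\qquad\text{for }|x|\le\sqrt\tau.$$

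Take $\psi\in C_c^\infty(B_1)$ with $\int\psi=1$, and let $m(t)=\int v(\sqrt\tau\,y,t)\psi(y)\,dy$. By (4) and an integration by parts,

$$m'(t)=-1-\frac1{\sqrt\tau}\int\nabla v\cdot\Big(\nabla\psi+\frac y2\psi\Big)dy-\int g(v)\frac{|\nabla v|^2}v\psi\,dy=-1+O(\omega).$$

As $t\to T$, $m$ tends to $0$ and $\omega$ decreases. Hence $m=\tau(1+O(\omega))$. The gradient bound then gives

$$G(h(0,t))=\tau(1+O(\omega)).$$

On the other hand, (A1) gives $h(0,t)^{\beta+1}=(\beta+1)\tau(1+O(\omega))$. The function $h(0,t)$ takes all sufficiently small positive values, and $|\log h(0,t)|\asymp\ell$. Comparing the two relations shows that $\kappa_F<\infty$. ∎

## 7. Two remarks

**Remark 1 (a global gradient estimate).** A remark after the main theorem of [HZ] states the stronger bound

$$\sup_\Omega\Big|\frac{\tau^{\frac1{\beta+1}+\frac12}\nabla h}{h^2}-\frac{\nabla\widehat\Phi(z)}{\sqrt\ell\,\widehat\Phi(z)^2}\Big|\le C\,\frac{\log\ell}\ell.$$

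Our solution also satisfies it when $\kappa_F<\infty$. For $|z|^2\le\ell^{\beta+1}$, combine (19) and (20), noting that $(1+|z|)\widehat\Phi^{-\beta-2}$ is bounded. Elsewhere both terms are $O(1/\ell)$. Indeed, the second is $O(1/\widehat\Phi)$. For $\rho\le r_0$ the first is $O\big((\tau/v)^{\frac1{\beta+1}+\frac12}\big)$, because $|\nabla v|^2\lesssim v$. For $\rho\ge r_0$ it is controlled by (3).

**Remark 2 (the boundary).** Some regularity of $\partial\Omega$ is implicit in [HZ], whose Cauchy theory is set in $W^{1,\infty}(\Omega)$. We need it only for the behaviour of $h$ at the boundary. In an arbitrary bounded domain, the gradient estimate for $S(t)$ still holds on compact subsets, and in particular on $\overline{B_{2R}}$. Outside $B_{2R}$, admissible values satisfy $v\ge\frac12$, so $g=0$ and $\mathcal N_X$ does not depend on $p$.

The construction therefore works in any bounded domain, with the Dirichlet condition understood through $S(t)$ and with the gradient bound in (3) holding on compact subsets. It gives (2) and (B). If $\kappa_F<\infty$, it also gives (A1), and (A2) for $\ell^{\beta+1}\ge K^2$. At the remaining times, (A2) only asserts that $\nabla h$ is bounded, which holds whenever the $W^{1,\infty}$ Cauchy theory does.
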